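\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ssection}[1]{\section[#1]{\centering\normalfont\scshape #1}}
\newcommand{\ssubsection}[1]{\subsection[#1]{\raggedright\normalfont\itshape #1}}
\newcommand{\Zs}{\mathcal{Z}(f,0)}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ord}{\operatorname{ord}}

\title{The Zsigmondy set of the critical orbit of $z^d+c$\\ has at most one element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(z)=z^d+c$, with $d\ge2$ and $c\in\Q$, have infinite critical orbit. We prove that the Zsigmondy set of this orbit has at most one element. This is optimal, and replaces Krieger's bound of $23$. Apart from explicit quadratic parameters, the element can only be the period of an attracting cycle. When it is prime, Hilbert reciprocity leaves only two possibilities for the itinerary of the critical point. For algebraic $c$ we bound the size of the Zsigmondy set in terms of $[\Q(c):\Q]$ alone.
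\end{abstract}

\ssection{Introduction}

A prime is a {\it primitive divisor} of a term of an integer sequence if it divides that term and no earlier one. The indices of the terms without a primitive divisor form the {\it Zsigmondy set} of the sequence. The classical results on this set are those of Bang \cite{Bang} and Zsigmondy \cite{Zs} for $a^n-b^n$, and of Carmichael \cite{Car} and Bilu, Hanrot and Voutier \cite{BHV} for Lucas sequences. The corresponding question for orbits was taken up by Rice \cite{Rice} and by Ingram and Silverman \cite{IS}. Doerksen and Haensch \cite{DH} settled it for the critical orbit of $z^d+c$ with $c\in\mathbb{Z}$.

Let $f(z)=z^d+c$, where $d\ge2$ and $c=a/b$ is in lowest terms with $b\ge1$, and suppose that the orbit of $0$ is infinite. Let $a_n$ be the numerator of $f^n(0)$. As in \cite{Kr}, we write $\Zs$ for the set of $n\ge2$ such that $a_n$ has no primitive divisor. Krieger \cite{Kr} used Diophantine approximation to prove that $\#\Zs\le23$. She remarks in \cite[\S3.1]{Kr}, referring to her thesis \cite{Thesis}, that a longer computation allows at most one element $n\ge7$, which gives $\#\Zs\le6$. Later work has treated other polynomials \cite{Ren,LRY,GJ}. We obtain the best possible bound.

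\begin{theorem}\label{main}
Let $f(z)=z^d+c$, with $d\ge2$ and $c\in\Q$, have infinite critical orbit. Then $\#\Zs\le1$.
\end{theorem}

This follows from a more precise statement, whose first two cases show that equality occurs infinitely often.

\begin{theorem}\label{structure}
Let $f$ be as in Theorem \ref{main}.
\begin{enumerate}
\item[(i)] If $d=2$ and $c=-1\pm\frac1b$ for an integer $b\ge2$, then $\Zs=\{2\}$.
\item[(ii)] If $d=2$ and $c=-\frac74$, then $\Zs=\{3\}$.
\item[(iii)] In every other case, if $n\in\Zs$, then $n\ge3$, $d$ is even, $-2^{\frac1{d-1}}<c<-1$, and the critical orbit converges to an attracting cycle of exact period $n$.
\end{enumerate}
\end{theorem}

Thus $\Zs$ is completely determined whenever $f$ has no attracting cycle, and otherwise a single index has to be tested. The link with attracting cycles comes from \cite[Theorem 1.4]{Kr}, where the idea is credited to Buff. That theorem gives $\max\Zs\le3$ for $d=2$ when $c$ avoids certain neighborhoods of the centers of hyperbolic components. Our argument works in every degree and identifies the period. The parameter $c=-\frac32$ needs a separate idea. The effective bound for its largest exceptional index is about $80$, and \cite[\S4]{Kr} describes the remaining check as infeasible. We settle it $2$-adically.

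We know of no example of case (iii). For prime $n$, an arithmetic obstruction excludes all but two kinds of attracting cycle.

\begin{theorem}\label{prime}
Let $f$ be as in Theorem \ref{main}, and let $n\ge5$ be a prime in $\Zs$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $a_n=a$, $f^2(0)>0$, and $f^k(0)<0$ for all $3\le k\le n-1$;
\item[(ii)] $a_n=-a$, and $f^k(0)>0$ for all $2\le k\le n-1$.
\end{enumerate}
\end{theorem}

For comparison, the quadratic family has $(2^{n-1}-1)/n$ real hyperbolic components of odd prime period $n$, and these signs distinguish them \cite{MT}. Only the rightmost and the leftmost survive Theorem \ref{prime}.

Finally we let $c$ lie in a number field $K$, and define $\Zs$ using the prime ideals in the numerators of the $f^n(0)$. It is noted in \cite[\S1]{Kr} that quantitative forms of Roth's theorem bound $\#\Zs$ in this setting, but not uniformly in $d$. For $d\ge3$ and integral $c$, Gao and Ji \cite{GJ} give a bound depending on $d$ and $[K:\Q]$. We remove both restrictions and the dependence on $d$.

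\begin{theorem}\label{fields}
Let $K$ be a number field of degree $D$ with $r$ archimedean places. Let $f(z)=z^d+c$, with $d\ge2$ and $c\in K$, have infinite critical orbit. Then $\#\Zs\le4\cdot9^D$. If $c$ is not an algebraic integer, then
$$\#\Zs\le r+2\log_2D+9.$$
\end{theorem}

Section \ref{prelim} reduces the rational problem to one interval of parameters. Theorems \ref{main} and \ref{structure} are proved in Section \ref{bounding}, Theorem \ref{prime} in Section \ref{recip}, and Theorem \ref{fields} in Section \ref{nf}. No theorem from Diophantine approximation is used.

\medskip
{\bf Related Questions.} We expect that case (iii) of Theorem \ref{structure} never occurs, so that (i) and (ii) list all nonempty Zsigmondy sets over $\Q$. We do not prove this, nor do we bound the possible element independently of $c$. The statement amounts to solving one Thue equation for each pair $(d,n)$; Remark \ref{limit} indicates why reciprocity alone should not be enough. For results on dynamical Zsigmondy sets that assume the $abc$ conjecture, see \cite{GNT,Looper}.

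\ssection{Preliminary Results}\label{prelim}

Throughout, the critical orbit is infinite and $c_n=f^n(0)$, so that $c_n\ne0$ for $n\ge1$. We begin with rigid divisibility (see \cite[\S2]{Kr}), stated for number fields.

\begin{lemma}\label{rigid}
Let $c$ lie in a number field, and let $\mathfrak p$ be a prime with $\ord_{\mathfrak p}c_k>0$ for some $k\ge1$. Take $k$ minimal. Then $\ord_{\mathfrak p}c_n=\ord_{\mathfrak p}c_k$ if $k\mid n$, and $\ord_{\mathfrak p}c_n=0$ otherwise.
\end{lemma}

\begin{proof}
If $\ord_{\mathfrak p}c<0$, then every $c_n$ has negative order. So $c$ is $\mathfrak p$-integral. For $n\ge1$, $f^n(z)$ is a polynomial in $z^d$ with $\mathfrak p$-integral coefficients. Hence $c_{n+k}=f^n(c_k)\equiv c_n\pmod{c_k^d}$ in the local ring at $\mathfrak p$, and the lemma follows by induction.
\end{proof}

Until Section \ref{nf}, $c=a/b$ is rational. Put
$$P=a^{d-1},\qquad Q=b^{d-1},\qquad t=P/Q,\qquad g(x)=1+tx^d.$$
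Then $f(cx)=c\,g(x)$, so $x_n:=g^n(0)$ equals $c_n/c$. Let $e_n=(d^{n-1}-1)/(d-1)$ and $u_n=Q^{e_n}x_n$. Since $e_{n+1}=de_n+1$, we have
\begin{equation}\label{rec}
u_1=1,\qquad u_{n+1}=Q^{e_{n+1}}+Pu_n^d.
\end{equation}
Thus $u_n$ is a nonzero integer coprime to $PQ$. Moreover $a_n=au_n$ and $c_n=a_n/b^{d^{n-1}}$.

\begin{lemma}\label{gamma}
For $n\ge2$ put $\Gamma_n=\prod_{m\mid n}a_m^{\mu(n/m)}=\prod_{m\mid n}u_m^{\mu(n/m)}$, where $\mu$ is the M\"obius function. Then $n\in\Zs$ if and only if $\Gamma_n=\pm1$. In that case $u_n$ divides $\prod_q u_{n/q}$, where $q$ runs over the primes dividing $n$.
\end{lemma}

\begin{proof}
If a prime $\ell$ first divides the sequence at $a_k$, then Lemma \ref{rigid} gives
$$\ord_\ell\Gamma_n=\ord_\ell(a_k)\sum_{k\mid m\mid n}\mu(n/m).$$
This is positive if $k=n$ and zero otherwise. If $n\in\Zs$ and $\ell\mid u_n$, then $k$ is a proper divisor of $n$. So $k$ divides some $n/q$, and $\ord_\ell u_n=\ord_\ell u_{n/q}$.
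\end{proof}

Write $s_n=\sum_q e_{n/q}$, again over the primes $q\mid n$. For $n\ge3$ we have
$$s_n\le\sum_{k\le n/2}e_k\le2e_{\lfloor n/2\rfloor}\le e_{\lfloor n/2\rfloor+1}-1\le e_{n-1}-1,$$
and therefore
\begin{equation}\label{es}
e_n-s_n\ge d^{n-2}+1\ge3,\qquad e_n-2s_n\ge3.
\end{equation}

The reduction to $-2<t<-1$ in the next proposition is due to Krieger \cite[Theorem 1.3]{Kr}. We include a short proof.

\begin{proposition}\label{window}
We have $2\in\Zs$ if and only if $d=2$ and $c=-1\pm\frac1b$ with $b\ge2$. If $n\ge3$ lies in $\Zs$, then $d$ is even, $-2<t<-1$, and
\begin{equation}\label{small}
|x_n|\le Q^{-(e_n-s_n)}.
\end{equation}
\end{proposition}

\begin{proof}
We have $\Gamma_2=a^{d-1}+b^{d-1}$ with $a\ne0$. This equals $\pm1$ exactly when $d=2$ and $a+b=\pm1$. The case $b=1$ gives $c\in\{0,-2\}$, where the orbit is finite.

Let $n\ge3$. If $t>0$, then $u_{k+1}>u_k^2$ for all $k$ by (\ref{rec}). If $t<0$, then $d$ is even, and $t\ne-1,-2$ because the orbit is infinite. For $t<-2$, induction gives $|x_k|\ge1$ and $|x_{k+1}|\ge\frac12|t||x_k|^d$. Since $|P|\ge3$, this yields $|u_{k+1}|\ge\frac12|P||u_k|^d>u_k^2$. So for $t>0$ and for $t<-2$ we have $|u_n|>\prod_{k<n}|u_k|$, and $n\notin\Zs$ by Lemma \ref{gamma}.

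Suppose $-2<t<0$. Then $Q\ge2$ and $g$ maps $[-1,1]$ into itself, so $|u_k|\le Q^{e_k}$ for all $k$. If $n\in\Zs$, Lemma \ref{gamma} now gives (\ref{small}). For $-1<t<0$ this contradicts (\ref{es}), since $x_n\ge1+t\ge Q^{-1}$.
\end{proof}

\ssection{Bounding $\#\Zs$}\label{bounding}

\ssubsection{Attracting cycles}

A return as close as (\ref{small}) traps the critical orbit permanently.

\begin{proposition}\label{attract}
Let $n\ge3$ lie in $\Zs$, and suppose $(d,c,n)\ne(2,-\frac74,3)$. Then the critical orbit converges to an attracting cycle of exact period $n$.
\end{proposition}

\begin{proof}
By Proposition \ref{window}, $d$ is even and $-2<t<-1$, so $b\ge2$. We first claim that
\begin{equation}\label{enough}
Q^{(d-1)(e_n-s_n)}\ge2^d(2d)^n.
\end{equation}
If $d\ge4$, then $Q\ge2^{d-1}\ge2d$, and $e_n-s_n\ge n+1$ by (\ref{es}). The left side is then at least $Q^{n+2}$, which suffices.

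If $d=2$, the claim reads $b^{e_n-s_n}\ge2^{2n+2}$. This follows from (\ref{es}) for $n\ge6$. For $n=3,4,5$ the exponent $e_n-s_n$ equals $3,6,15$. So the claim can fail only for $n=3$ with $b\le6$, or for $n=4$ with $b\le3$. The values of $\Gamma_3=b^3+a(a+b)^2$ in the first range are
$$\begin{array}{c|ccccccccccc}
-c&\frac32&\frac43&\frac53&\frac54&\frac74&\frac65&\frac75&\frac85&\frac95&\frac76&\frac{11}6\\[2pt]\hline
\Gamma_3&5&23&7&59&1&119&97&53&-19&209&-59
\end{array}$$
For $c=-\frac32,-\frac43,-\frac53$ we have $\Gamma_4=u_4/u_2=-53,\,-71,\,-971$ respectively. By Lemma \ref{gamma}, our hypotheses exclude all of these cases. This proves (\ref{enough}).

Put $\delta=|x_n|$ and $I=[-2\delta,2\delta]$. By (\ref{small}) and (\ref{enough}), $(2d)^n(2\delta)^{d-1}\le\frac12$. In particular $I\subset[-1,1]$. The interval $[-1,1]$ is invariant under $g$, and on it $|g'(x)|\le2d|x|^{d-1}$. Hence for $y\in I$ and $1\le k\le n$,
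\begin{equation}\label{contract}
|(g^k)'(y)|\le(2d)^k|y|^{d-1}\le\tfrac12,\qquad\text{and so}\qquad|g^k(y)-x_k|\le\delta.
\end{equation}
Taking $k=n$, we see that $g^n$ is a contraction of $I$ into itself. Its fixed point $y_0$ is attracting, and $x_{jn}\to y_0$ as $j\to\infty$.

Suppose that the exact period $k$ of $y_0$ is a proper divisor of $n$. Then $e_k\le s_n$, and (\ref{contract}) with $y=y_0$ gives $|x_k|\le3\delta$. Since $u_k$ is a nonzero integer,
$$Q^{-s_n}\le Q^{-e_k}\le|x_k|\le3Q^{-(e_n-s_n)}.$$
So $Q^{e_n-2s_n}\le3$, contrary to (\ref{es}). Thus $y_0$ has exact period $n$, and the substitution $z=cx$ carries its cycle to the required cycle of $f$.
\end{proof}

\ssubsection{The exceptional quadratic parameters}

It remains to treat the parameters with $2\in\Zs$, and $c=-\frac74$. For two of these we use the prime $2$.

\begin{proposition}\label{twoadic}
Let $d=2$. If $c=-\frac32$, then $\Zs=\{2\}$. If $c=-\frac74$, then $\Zs=\{3\}$.
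\end{proposition}

\begin{proof}
For a $2$-adic unit $v$, put $w(v)=\ord_2(v^2-1)$, with $w(\pm1)=\infty$. Then $w(-v)=w(1/v)=w(v)$, and $w(vv')=\min\{w(v),w(v')\}$ whenever $w(v)\ne w(v')$. The $a_m$ are odd and satisfy $a_{m+1}=a_m^2+ab^{2^m-1}$. If $w(a_m)<(2^m-1)\ord_2b$, it follows that $\ord_2(a_{m+1}-1)=w(a_m)\ge3$, and hence that $w(a_{m+1})=w(a_m)+1$.

For $c=-\frac32$ the sequence begins $-3,\,3,\,-15$. So $w(a_2)=3$, and by induction $w(a_m)=m+2$ for $m\ge3$. For $c=-\frac74$ it begins $-7,\,21,\,-7$, and by induction $w(a_m)=m+1$ for $m\ge2$. Put $n_0=2$ in the first case and $n_0=3$ in the second. In both cases $|a_1|=|a_{n_0}|$, so $n_0\in\Zs$. In both cases the numbers $w(a_m)$, $m\ge2$, are finite and pairwise distinct.

Let $n\ge2$ with $n\ne n_0$, and replace $|a_1|$ by $|a_{n_0}|$ in the product defining $|\Gamma_n|$. The exponent of $|a_{n_0}|$ becomes $\mu(n)$ if $n_0\nmid n$, and $\mu(n)+\mu(n/n_0)$ if $n_0\mid n$. It lies in $\{-1,0,1\}$ because $n_0$ is prime. Thus $|\Gamma_n|$ is a product of factors $|a_m|^{\pm1}$ with distinct indices $m\ge2$, and the index $m=n$ occurs. So $w(\Gamma_n)$ is the least of the corresponding $w(a_m)$, which is finite. Therefore $\Gamma_n\ne\pm1$.
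\end{proof}

\begin{proposition}\label{neartwo}
Let $d=2$ and $c=-1\pm\frac1b$ with $b\ge2$. Then $\Zs=\{2\}$.
\end{proposition}

\begin{proof}
By Propositions \ref{window} and \ref{twoadic}, we need only exclude $n\ge3$ when $t=c=-1-\frac1b$ and $b\ge3$. We have
$$g^2(y)=-\tfrac1b+t^2y^2(2+ty^2).$$

Suppose $b\ge4$. Then $b-2t^2\ge\frac78$, so $g^2$ maps $[-\frac1b,0]$ into $[-\frac1b,-\frac7{8b^2}]$. The $x_n$ with $n\ge2$ even lie in the latter interval, and those with $n$ odd exceed $\frac12$. Hence $|x_n|>b^{-3}$ for all $n\ge1$, and (\ref{small}) fails for every $n\ge3$.

Suppose $b=3$. Then $x_4=\frac{71}{2187}<\frac1{30}$. For $0\le y\le x_4$, the values $g(y)$ and $g^3(y)$ lie in $[0,1]$, and $g^2(y)$ lies in $[-\frac13,0]$. Therefore
$$(g^4)'(y)=\left(\tfrac83\right)^4y\,g(y)\,g^2(y)\,g^3(y)\in\left[-\tfrac35,0\right].$$
Since $g^4(0)=x_4$, the map $g^4$ is a contraction of $[0,x_4]$ into itself. So the critical orbit converges to a cycle of period dividing $4$. Proposition \ref{attract} leaves only $n=4$, and $\Gamma_4=-71$.
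\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{structure}]
Parts (i) and (ii) of Theorem \ref{structure} are Propositions \ref{neartwo} and \ref{twoadic}. Part (iii) follows from Propositions \ref{window} and \ref{attract}. An orbit converges to at most one cycle, so in every case $\#\Zs\le1$.
\end{proof}

\begin{remark}
If the index $1$ is admitted, it is exceptional exactly when $a=\pm1$. By Theorem \ref{structure}, the bound of Theorem \ref{main} then still holds, except for $z^2-\frac12$, whose exceptional indices are $1$ and $2$.
\end{remark}

\ssection{Prime Elements of $\Zs$}\label{recip}

In this section we prove Theorem \ref{prime}. Reducing a critical orbit modulo a sum of two of its terms is a device of Stoll \cite{Stoll}, and Jacobi symbols have been used to study primitive divisors of Lucas sequences, for instance by Granville \cite{Gran}. Here we use the real place in the reciprocity law to recover the signs of the orbit.

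Let $(\ ,\ )_v$ be the Hilbert symbol at a place $v$ of $\Q$. We need the following facts \cite[Chapter III]{Serre}.
\begin{itemize}
\item The symbol is symmetric and bimultiplicative, and $\prod_v(A,B)_v=1$.
\item $(A,B)_\infty=-1$ exactly when $A$ and $B$ are both negative.
\item For an odd prime $\ell$, $(A,B)_\ell=1$ if both entries are $\ell$-adic units, or if one of them is a nonzero square modulo $\ell$.
\item For $2$-adic units, $(A,B)_2=(-1)^{(A-1)(B-1)/4}$. Units congruent to $1$ modulo $8$ are squares in $\Q_2$, and $(-1,2)_2=1$.
\end{itemize}

Fix a prime $n\ge5$ in $\Zs$. Then $d$ is even, $-2<t<-1$, and $u_n=\Gamma_n=\varepsilon\in\{\pm1\}$. Since $d$ is even, $e_k$ is odd for every $k\ge2$. For $p\in\{1,2\}$ and $2\le k\le n-p$, with $k$ odd if $p=2$, put
$$N_{k,p}=Q^{e_{k+p}}(x_k+x_{k+p})=u_{k+p}+Q^{e_{k+p}-e_k}u_k.$$
The last exponent is positive and even. The integer $N_{k,p}$ is coprime to $Q$, and it is nonzero because the orbit is infinite. Put $B_1=Q$ and $B_2=u_2$, and define
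$$\theta_v(k,p)=(-\varepsilon u_k,\,N_{k,p})_v\,(\varepsilon u_k,\,B_p)_v.$$

\begin{lemma}\label{odd}
For all such $k$ and $p$, we have $\theta_\infty(k,p)=\theta_2(k,p)$.
\end{lemma}

\begin{proof}
By the product formula, it suffices to show that $\theta_\ell(k,p)=1$ for every odd prime $\ell$. Write $N=N_{k,p}$, and note that $\varepsilon u_k=u_nu_k$. All congruences below are modulo $\ell$.

Suppose $\ell\mid Q$. Then $u_k$ and $N$ are units, so the first symbol is $1$. By (\ref{rec}), $u_nu_k\equiv P^2u_{n-1}^du_{k-1}^d$ is a nonzero square, so the second symbol is $1$. From now on $\ell\nmid Q$, and we may reduce the orbit of $g$ modulo $\ell$.

Suppose $\ell\mid u_k$. Then $x_{k+p}\equiv x_p$, so $N\equiv Q^{e_{k+p}}x_p$. Here $x_1=1$ and $x_2=u_2/Q$. When $p=2$ we have $\ell\nmid u_2$, since otherwise $x_k\equiv x_1=1$ for the odd index $k$. Thus $NB_p$ is a nonzero square modulo $\ell$, and
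$$\theta_\ell(k,p)=(-1,N)_\ell\,(\varepsilon u_k,NB_p)_\ell=1.$$

Suppose $\ell\nmid u_k$. The first symbol can be nontrivial only if $\ell\mid N$. In that case $x_{k+p}\equiv-x_k$, so $x_{j+p}\equiv x_j$ for all $j>k$. As $n\ge k+p$ and $p\mid n-k$, we get $x_n\equiv-x_k$. Then $-u_nu_k\equiv Q^{e_n+e_k}x_k^2$ is a nonzero square, and the first symbol is $1$. The second symbol can be nontrivial only if $p=2$ and $\ell\mid u_2$. In that case $x_n\equiv x_k\equiv1$, so $u_nu_k\equiv Q^{e_n+e_k}$ is a nonzero square, and the second symbol is $1$.
\end{proof}

\begin{lemma}\label{two}
The symbols at $2$ satisfy the following.
\begin{enumerate}
\item[(a)] $\theta_2(k,2)=\varepsilon$ for all odd $k$ with $3\le k\le n-2$.
\item[(b)] If $PQ$ is even, then $\theta_2(k,1)=\varepsilon$ for all $3\le k\le n-1$.
\item[(c)] If $PQ$ is odd, then $\theta_2(k,1)=\theta_2(2,1)$ for all even $k$ with $2\le k\le n-1$.
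\end{enumerate}
\end{lemma}

\begin{proof}
We reduce (\ref{rec}) modulo $8$. If $Q$ is even, then $u_j\equiv P$ for $j\ge3$. If $P$ is even, then $u_j\equiv P+Q$ for $j\ge2$. If $PQ$ is odd, then $u_j\equiv P+Q$ for even $j$, and $u_j\equiv Q+P(P+Q)^d$ for odd $j\ge3$. Comparing with $j=n$, we find that $u_j\equiv\varepsilon\pmod8$ for all odd $j\ge3$, and for all $j\ge3$ if $PQ$ is even.

In (a) and (b), therefore, $u_k\equiv u_{k+p}\equiv\varepsilon\pmod8$. So $\varepsilon u_k$ is a square in $\Q_2$, and $\theta_2(k,p)=(-1,N_{k,p})_2$. If $Q$ is even, then $N_{k,p}\equiv\varepsilon\pmod4$. If $Q$ is odd, then $N_{k,p}\equiv2\varepsilon\pmod8$. Either way the symbol equals $\varepsilon$.

In (c), $N_{k,1}\equiv\varepsilon+P+Q\pmod8$ is odd, so its square class in $\Q_2$ does not depend on $k$. Since $Q$ is also odd, it suffices to show that $u_k/u_2$ is a $2$-adic unit congruent to $1$ modulo $4$. Let $k\ge4$ and $s=\ord_2x_2\ge1$. By Lemma \ref{rigid}, $\ord_2x_{k-2}=s$. We have
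$$g^2(y)=x_2+dt^2y^d+y^{2d}R(y),$$
where $R$ has $2$-integral coefficients. Taking $y=x_{k-2}$ gives $\ord_2(x_k-x_2)\ge\min\{2s+1,4s\}\ge s+2$. Hence $u_k/u_2=Q^{e_k-e_2}x_k/x_2\equiv1\pmod4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prime}]
Let $\alpha$ be the positive fixed point of $g$. Then $\frac12<\alpha<1$, and $g(x)>\alpha$ exactly when $|x|<\alpha$. The concave function $x+g(x)$ vanishes at $-\alpha$ and is positive at $1$. So for $x\in[-1,1]$,
\begin{equation}\label{sign}
x+g(x)<0\iff x<-\alpha.
\end{equation}
We claim that $x_2<-\alpha$. Otherwise $g$ would map $[\alpha,1]$ into $[-\alpha,\alpha]$, and $[-\alpha,\alpha]$ into $[\alpha,1]$. As $n$ is odd, this would give $x_n\ge\alpha$, whereas $|x_n|=Q^{-e_n}<\frac12$. It follows that $u_2<0$ and $x_3<\alpha$.

Suppose $\varepsilon=1$, and let $k$ be odd with $3\le k\le n-2$. If $u_k<0$, then
$$\theta_\infty(k,2)=(-u_k,N_{k,2})_\infty(u_k,u_2)_\infty=-1,$$
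contrary to Lemmas \ref{odd} and \ref{two}(a). So $x_k>0$ for all these $k$. Now $0<x_k<\alpha$ implies $x_{k+1}>\alpha$ and $x_{k+2}<\alpha$. Starting from $k=3$, we conclude that $x_k>0$ for all $3\le k\le n-1$. Since $c_k=cx_k$ and $c<0$, this is case (i).

Suppose $\varepsilon=-1$. Then $\theta_\infty(k,1)=(u_k,N_{k,1})_\infty$, which by (\ref{sign}) equals $-1$ exactly when $x_k<-\alpha$. In particular $\theta_\infty(2,1)=-1$. If $PQ$ is even, Lemmas \ref{odd} and \ref{two}(b) give $x_k<-\alpha$ for all $3\le k\le n-1$. If $PQ$ is odd, Lemmas \ref{odd} and \ref{two}(c) give this for even $k$. For odd $k$ with $3\le k\le n-2$, the inequality $x_{k-1}<-\alpha$ then implies $x_k<\alpha$, while $x_{k+1}<\alpha$ implies $|x_k|>\alpha$. So again $x_k<-\alpha$. This is case (ii).
\end{proof}

For example, if $d=2$ and $-1.94\le c\le-1.76$, then $f^3(0)>0>f^4(0)$. So $\Zs$ contains no prime $n\ge5$, whatever attracting cycle $f$ may have.

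\begin{remark}\label{limit}
Regard $u_n$ as a binary form in $(P,Q)$. The curve $u_n=1$ has the integral point $(1,0)$. Up to sign, the two cases of Theorem \ref{prime} correspond to the two ends of the real branch through that point. A test that uses only congruences and connected components of the real locus cannot separate those ends from $(1,0)$. Excluding them therefore seems to require a different method.
\end{remark}

\ssection{Algebraic Parameters}\label{nf}

We now prove Theorem \ref{fields}. A prime $\mathfrak p$ of $K$ is a primitive divisor of $c_n$ if $\ord_{\mathfrak p}c_n>0$ and $\ord_{\mathfrak p}c_k\le0$ for $1\le k<n$. As before, $\Zs$ is the set of $n\ge2$ for which there is none. The following complex version of Proposition \ref{attract} shows that each archimedean place accounts for at most one unexpectedly close return. We write $\log^+x=\max\{0,\log x\}$.

\begin{lemma}\label{complex}
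Let $c\in\mathbb C$ have infinite critical orbit. For all $n\ge1$, with at most one exception,
\begin{equation}\label{local}
\log^+\frac1{|c_n|}\le n\log24+\sum_{m\mid n,\ m<n}\log^+\frac1{|c_m|}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $|c_\nu|<24^{-\nu}$ for some $\nu\ge1$. Take $\nu$ minimal and put $\delta=|c_\nu|$. Then (\ref{local}) holds for $n<\nu$, and we prove it for $n>\nu$.

If $i$ is the first index with $|c_i|^{d-1}>2$, then $|c_i|\ge|c|$, and the orbit increases in modulus from $c_i$ on. Since $\delta<1$, we must have $|c_i|^{d-1}\le2$ for all $i\le\nu$. Also $6d\le12^{d-1}$, so $(6d)^\nu(2\delta)^{d-1}\le(24^\nu\delta)^{d-1}<1$. We claim that for $|z|\le2\delta$ and $1\le i\le\nu$,
$$|f^i(z)-c_i|\le(6d)^{i-1}(2\delta)^d\le\frac{\delta}{3d}.$$
The second inequality follows from the preceding estimate, and the first is clear for $i=1$. If the claim holds for $i$, then $f^i(z)$ and $c_i$ lie in the disk about $0$ of radius $2^{1/(d-1)}(1+\frac1d)$. On that disk $|f'|\le6d$, so the claim holds for $i+1$.

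In particular $f^\nu$ maps the disk $|z|\le2\delta$ into itself. Thus if $n=j\nu+i$ with $j\ge1$ and $1\le i\le\nu$, then $|c_n-c_i|\le\delta/2$. If $i<\nu$, this gives $|c_n|\ge\frac12\,24^{-i}\ge24^{-n}$. If $i=\nu$, then $\nu$ is a proper divisor of $n$ and $|c_n|\ge\frac12|c_\nu|$. Both cases imply (\ref{local}).
\end{proof}

For each place $v$ of $K$, let $|\cdot|_v$ extend the usual absolute value of $\Q$, and put $\lambda_v=[K_v:\Q_v]/D$. The Weil height $h(x)=\sum_v\lambda_v\log^+|x|_v$ satisfies $h(1/x)=h(x)$, and the archimedean $\lambda_v$ sum to $1$. Along the critical orbit, the comparison with the canonical height is uniform in $c$ and $d$.

\begin{lemma}\label{height}
The limits $G_v=\lim_n d^{1-n}\log^+|c_n|_v$ exist. For $n\ge1$, the difference $\log^+|c_n|_v-d^{n-1}G_v$ vanishes if $v$ is finite, and has absolute value at most $\log3$ if $v$ is archimedean. Consequently $H=\sum_v\lambda_vG_v$ satisfies $|h(c_n)-d^{n-1}H|\le\log3$.
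\end{lemma}

\begin{proof}
For finite $v$ we have $\log^+|c_n|_v=d^{n-1}\log^+|c|_v$. Let $v$ be archimedean, and put $M_n=\max\{1,|c_n|_v\}$. If $|c|_v\le2$, the triangle inequality gives $\frac13\le M_{n+1}/M_n^d\le3$. If $|c|_v>2$, then $|c_n|_v\ge|c|_v$ for all $n\ge1$, and the ratio lies in $[\frac12,\frac32]$. Taking logarithms and summing the telescoping series proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fields}]
Discard the exceptional index of Lemma \ref{complex} at each of the $r$ archimedean places. Let $n\ge3$ be a remaining element of $\Zs$. Then (\ref{local}) holds at every archimedean place. By Lemma \ref{rigid}, it holds at every finite place without the term $n\log24$. Summing over all places gives
$$h(c_n)\le n\log24+\sum_{m\mid n,\ m<n}h(c_m).$$
Since $\sum_{m\le n/2}d^{m-1}\le d^{n-2}$ and $d^{n-1}-d^{n-2}\ge d^{n-2}$, Lemma \ref{height} yields
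\begin{equation}\label{key}
d^{n-2}H\le n\log24+\left(\tfrac n2+1\right)\log3\le5n.
\end{equation}

Suppose that $c$ is not integral. A finite place with $|c|_v>1$ shows that $H\ge(\log2)/D$, so (\ref{key}) gives $2^n<32nD$. As $n\le2^{n/2}$ for $n\ge4$, we get $n<10+2\log_2D$. Counting also the index $2$ and the discarded indices, we obtain $\#\Zs\le r+2\log_2D+9$. This is less than $4\cdot9^D$.

Suppose that $c$ is integral. Give $K\otimes\mathbb R\cong\mathbb R^D$ the norm $\max_{v\mid\infty}|\cdot|_v$. Distinct integers of $K$ are at distance at least $1$. Comparing the volumes of balls of radii $\frac12$ and $\frac92$, we see that at most $9^D$ integers of $K$ lie in the closed ball of radius $4$ about $0$. The points $c_0=0,c_1,c_2,\dots$ are distinct, so $|c_j|_v>4$ for some $1\le j\le9^D$ and some archimedean $v$. By Lemma \ref{height}, $H\ge d^{1-j}\log(4/3)/D$. Then (\ref{key}) gives
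$$d^{n-1-j}<18nD.$$
If $n\ge3\cdot9^D$, then $j\le n/3$ and $D\le n/27$. So $2^{2n/3-1}<\frac23n^2$, which is false for $n\ge27$. Therefore $n<3\cdot9^D$, and $\#\Zs\le r+3\cdot9^D\le4\cdot9^D$.
\end{proof}

\begin{remark}
Some dependence on $D$ is necessary. Take $d=2$, and let $c$ be the positive root of $c_1c_2\cdots c_N=1$, a monic equation over $\mathbb Z$ of degree $2^N-1$. The critical orbit is strictly increasing, and $c_1,\dots,c_N$ are units. So $\#\Zs\ge N-1$ over a field of degree less than $2^N$.
\end{remark}

\end{document}
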